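# A short proof of the noncommutative maximal weak type (1,1) inequality under Hörmander's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Wang, Wang and Xu proved a maximal weak type (1,1) inequality for scalar convolution operators acting on operator-valued functions, assuming a joint $L_1$-Hörmander condition. We give a short proof. It follows the classical Calderón–Zygmund argument with one added step: on each annulus, the bad functions are regrouped according to the size of the kernel's modulus of continuity. A variant shows that, for a single operator, Hörmander's condition also suffices for kernels that are not of convolution type.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. Let $\mathcal M_0$ be the ideal of elements whose support has finite trace. Put
$$\mathcal N=L_\infty(\mathbb R^d)\,\overline\otimes\,\mathcal M,\qquad \varphi=\int dx\otimes\tau .$$
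The norm of a sequence $(x_n)$ in $L_r(\mathcal N;\ell_\infty)$ is the infimum of $\|u\|_{2r}\|v\|_{2r}$ over all factorizations $x_n=uy_nv$ with $\|y_n\|_\infty\le1$; see [JX]. We write $C_d$ for constants depending only on $d$.

Let $\sigma_n$, $n\ge1$, be scalar distributions that agree off the origin with functions $K_n\in L_{1,\mathrm{loc}}(\mathbb R^d\setminus\{0\})$. Let $T_nf=\sigma_n*f$, initially for $f\in C_c^\infty(\mathbb R^d)\otimes\mathcal M_0$.

**Theorem 1.** *Suppose that*
$$\sup_{v\ne0}\int_{|x|>2|v|}\sup_n|K_n(x-v)-K_n(x)|\,dx\le C_H, \tag{H}$$
*and that, for some $1<r\le\infty$,*
$$\|(T_nf)_n\|_{L_r(\mathcal N;\ell_\infty)}\le M_r\|f\|_r . \tag{M}$$
*Then the $T_n$ extend to $L_1(\mathcal N)$, and for every $f\in L_1(\mathcal N)$ and $t>0$ there is a projection $e\in\mathcal N$ with*
$$\sup_n\|eT_n(f)e\|_\infty\le t,\qquad t\,\varphi(1-e)\le C_d(M_r+C_H)\|f\|_1 .$$

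### Previous results

The commutative prototype is Zó's theorem [Z]. Parcet [P] proved the operator-valued weak type (1,1) inequality for Calderón–Zygmund operators with Lipschitz kernels, and asked whether Hörmander's condition suffices [P, Remark 5.5]. Cadilhac [Ca] simplified his proof. Cadilhac, Conde-Alonso and Parcet [CCP] found the decomposition used below and treated kernels satisfying an $L_2$ form of Hörmander's condition. Hong, Lai and Xu [HLX] obtained maximal truncations under an $L_2$ condition, and Lai and Xu [LX] treated a class of $L_1$-integral conditions.

Theorem 1, with a constant $C_{d,r}$, is the main theorem of Hong, Wang, Wang and Xu [HWWX1, Theorem 1.1]. Theirs is the only proof I know. It occupies Sections 3–5 of their paper and has four stages:

1. The operators are regularized.
2. The kernels are expanded simultaneously in indicators of dyadic cubes, by a recursive selection.
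3. Every translate of these cubes is expanded again in standard dyadic cubes.
4. A separate weak type theorem is proved for the resulting dyadic series, by a row–column factorization and successive spectral cuts.

### What is new

The proof below needs none of these four stages. We show directly that, off the usual exceptional projection, the images of the bad function have a common majorant of $L_1$-norm at most $C_dC_H\|f\|_1$. This is the same estimate as in the commutative theory. It takes three short lemmas (Section 3), and it gives a constant independent of $r$.

The known obstacle is that there is no bound for the sum of the $L_1$-norms of the bad functions $b_k$. A block of consecutive $b_k$, averaged at the scale where the block ends, does satisfy the expected bound (Lemma 3). Block estimates of this kind appear in work on rough kernels; see [HWWX2, proof of Lemma 2.2(ii)] and [CLW].

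The new step is Lemma 4. For each annulus separately, we end a block whenever the modulus of continuity of the kernels drops below the next power of two. This loses only a constant factor. The device is in the spirit of the discretizations used in real interpolation [BK].

Sections 2–4 contain the whole proof of Theorem 1. They assume only basic noncommutative integration [FK]. Section 5 adds two complements: the theorem on sharp truncations [HWWX1, Theorem 1.2], and a positive answer to Parcet's question for general scalar kernels. The latter is left open in [HWWX1] and is, to my knowledge, new.

## 2. The standard setup

### Reductions

Let $\mathcal Q_k$ be the family of dyadic cubes of side $2^{-k}$, and let $Q_k(y)$ be the one containing $y$. Let $E_k$ denote averaging over these cubes. A *step function* is a finite sum of terms $1_Q\otimes m$ with $Q$ dyadic and $m\in\mathcal M_0$.

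We have $T_n(1_Q\otimes m)=(\sigma_n*1_Q)\otimes m$. For $r<\infty$ this follows by mollifying $1_Q$ and using (M). For $r=\infty$, (M) forces $\sigma_n$ to be a measure of total variation at most $M_\infty$, and $T_n$ is convolution with this measure. In particular, for a step function $u$,
$$T_nu(x)=\int K_n(x-y)u(y)\,dy\qquad\text{for a.e. }x\notin\operatorname{supp}u. \tag{1}$$

Weak type estimates can be added by intersecting the projections. The operators $f\mapsto (T_nf^*)^*$ have kernels $\overline{\sigma_n}$ and satisfy (M). Hence the real and imaginary parts of the $\sigma_n$ satisfy (H) and (M), and we may assume that **the $\sigma_n$ are real**. Until the density argument in Section 4, we also assume that **$f$ is a positive step function**.

### The Calderón–Zygmund decomposition

We recall the construction of [Cu] and [CCP]. Fix $\lambda>0$ and write $f_k=E_kf$. Choose $N$ so large that $f_N=f$ and $f_k\le\lambda$ for all $k\le -N$. Put $q_k=1$ and $p_k=0$ for $k\le-N$. For $k>-N$ define
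$$p_k=1_{(\lambda,\infty)}(q_{k-1}f_kq_{k-1}),\qquad q_k=q_{k-1}-p_k .$$
These projections are constant on the cubes of $\mathcal Q_k$. The $p_k$ are mutually orthogonal and vanish for $k>N$. Spectral calculus gives $q_kf_kq_k\le\lambda$, and also
$$p_kf_kq_k=0,\qquad p_kf_kp_k\ge\lambda p_k,\qquad q_{k-1}f_kq_{k-1}\le 2^d\lambda , \tag{2}$$
where the last inequality uses $f_k\le2^df_{k-1}$. The masses $\mu_k=\varphi(p_kf)=\varphi(p_kf_kp_k)$ therefore satisfy
$$\lambda\varphi(p_k)\le\mu_k,\qquad \sum_k\mu_k\le\|f\|_1. \tag{3}$$

We have $f=g+\sum_kb_k$, where
$$g=q_Nfq_N+\sum_kp_kf_kp_k,$$
$$b_k=q_{k-1}fq_{k-1}-q_kfq_k-p_kf_kp_k=p_k(f-f_k)p_k+p_kfq_k+q_kfp_k .$$
These are self-adjoint step functions, constant on the cubes of $\mathcal Q_N$. By (2),
$$0\le g\le2^d\lambda,\qquad\|g\|_1=\|f\|_1,\qquad E_kb_k=0. \tag{4}$$

### Localization

Let $\delta_k=\sqrt d\,2^{-k}$. For $Q\in\mathcal Q_k$, let $Q^*$ be the concentric ball of radius $3\delta_k$, and let $p_Q$ be the value of $p_k$ on $Q$. As in [P], put
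$$\zeta=1-\bigvee_Q1_{Q^*}\otimes p_Q .$$
By (3),
$$\varphi(1-\zeta)\le\sum_Q|Q^*|\,\tau(p_Q)\le C_d\|f\|_1/\lambda. \tag{5}$$

The balls $Q_j(y)^*$ increase to $\mathbb R^d$ as $j\to-\infty$. Thus the shells
$$S_j(y)=Q_{j-1}(y)^*\setminus Q_j(y)^*,\qquad j\le k,$$
partition the complement of $Q_k(y)^*$. Define
$$T_{n,j}u(x)=\int 1_{S_j(y)}(x)\,K_n(x-y)\,u(y)\,dy,\qquad B_j=\sum_{k\ge j}b_k .$$

Let $Q\in\mathcal Q_k$. Every term of $1_Qb_k$ has the constant factor $p_Q$ on the left or on the right, and the scalar operator $T_n$ preserves this property. So $\zeta T_n(1_Qb_k)\zeta$ vanishes on $Q^*$. Outside $Q^*$, formula (1) applies. Summing over $Q$ gives $\zeta T_n(b_k)\zeta=\sum_{j\le k}\zeta T_{n,j}(b_k)\zeta$, and therefore
$$\zeta\,T_n(f-g)\,\zeta=\sum_{j\le N}\zeta\,T_{n,j}(B_j)\,\zeta. \tag{6}$$
On any bounded set of $x$, only finitely many terms of these sums are nonzero.

## 3. The bad part

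The first lemma is the classical use of cancellation.

**Lemma 2.** *There are functions $W_{j,k}\ge0$ on $\mathbb R^d$, for $j\le k$, whose integrals $\omega_{j,k}$ satisfy*
$$\sum_{j\le k}\omega_{j,k}\le2^{d+1}C_H\qquad\text{for every }k, \tag{7}$$
*and such that every self-adjoint step function $u$ with $E_ku=0$ satisfies*
$$\pm T_{n,j}u\le W_{j,k}*|u|\qquad\text{for all }n .$$

*Proof.* Let $\Omega_j=\{z:2\delta_j<|z|\le8\delta_j\}$, so that $S_j(y)\subset y+\Omega_j$. Put
$$W_{j,k}(z)=1_{\Omega_j}(z)\;2^{kd}\int_{[-2^{-k},2^{-k}]^d}\sup_n|K_n(z-v)-K_n(z)|\,dv .$$
In this integral $|v|\le\delta_k$. The annuli $\Omega_j$ with $j\le k$ lie in $\{|z|>2\delta_k\}$ and cover each point at most twice. So (H) gives (7).

The shell $S_j(y)$ does not change as $y$ ranges over a cube of $\mathcal Q_k$, and $u$ has mean zero on each such cube. Hence
$$T_{n,j}u(x)=\int 1_{S_j(y)}(x)\Big[2^{kd}\int_{Q_k(y)}\big(K_n(x-y)-K_n(x-y')\big)\,dy'\Big]u(y)\,dy .$$
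The coefficient of $u(y)$ is real. Writing $y'=y+v$ shows that its modulus is at most $W_{j,k}(x-y)$. It remains to use $\pm u(y)\le|u(y)|$. ∎

If we had $\|b_k\|_1\le C_d\mu_k$, as in the commutative case, Lemma 2 would finish the estimate. The following substitute is enough.

**Lemma 3.** *Let $c=2+2^{1+d/2}$. For all $j\le k$,*
$$\|E_kB_j\|_1\le c\sum_{j\le i<k}\mu_i .$$

*Proof.* Put $p=\sum_{j\le i<k}p_i$, $q=q_{k-1}$ and $\mu=\sum_{j\le i<k}\mu_i$. Since $q_{j-1}=p+q$, the definition of the $b_i$ telescopes to
$$\sum_{j\le i<k}b_i=pfp+pfq+qfp-\sum_{j\le i<k}p_if_ip_i. \tag{8}$$
Also $E_kb_i=0$ for $i\ge k$. Therefore
$$E_kB_j=pf_kp+pf_kq+qf_kp-\sum_{j\le i<k}p_if_ip_i .$$
The first term and the final sum are positive, and each has trace $\mu$. For any integrable $h\ge0$, Hölder's inequality gives
$$\|phq\|_1\le\|p\|_2\,\|ph^{1/2}\|_2\,\|h^{1/2}q\|_\infty=\big(\|p\|_1\,\|php\|_1\,\|qhq\|_\infty\big)^{1/2}. \tag{9}$$
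Take $h=f_k$. By (2) and (3), the right side is at most $\big((\mu/\lambda)\cdot\mu\cdot2^d\lambda\big)^{1/2}=2^{d/2}\mu$. The adjoint term $qf_kp$ has the same norm. ∎

**Lemma 4.** *For each $j\le N$ there is $a_j\in L_1(\mathcal N)_+$ such that*
$$\pm T_{n,j}B_j\le a_j\quad\text{for all }n,\qquad \|a_j\|_1\le8c\sum_{i\ge j}\omega_{j,i}\,\mu_i .$$

*Proof.* For $m\in\mathbb Z$, let $k_m$ be the least $k\in\{j,\dots,N\}$ with $\omega_{j,k}\le2^{-m}$. Put $k_m=N$ if there is no such $k$. The sequence $(k_m)$ is nondecreasing. It equals $j$ for very negative $m$, and it has a constant value $k_\infty$ for large $m$.

Either $k_\infty=N$ or $\omega_{j,k_\infty}=0$. In the first case $B_j-E_{k_\infty}B_j$ is zero, and in the second it is annihilated by $T_{n,j}$, by Lemma 2. Since $E_jB_j=0$, we obtain the finite sum
$$T_{n,j}B_j=\sum_mT_{n,j}u_m,\qquad u_m=(E_{k_{m+1}}-E_{k_m})B_j .$$
We have $E_{k_m}u_m=0$, so Lemma 2 gives the majorant
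$$a_j=\sum_mW_{j,k_m}*|u_m| .$$

If $u_m\neq0$, then $k_m<N$, and so $\omega_{j,k_m}\le2^{-m}$. Moreover, every $i$ with $j\le i<k_{m+1}$ satisfies $\omega_{j,i}>2^{-m-1}$. By Lemma 3,
$$\|u_m\|_1\le2\|E_{k_{m+1}}B_j\|_1\le2c\sum_{i\ge j:\ \omega_{j,i}>2^{-m-1}}\mu_i .$$
Consequently,
$$\|a_j\|_1\le\sum_m2^{-m}\|u_m\|_1\le2c\sum_{i\ge j}\mu_i\sum_{m:\ 2^{-m}<2\omega_{j,i}}2^{-m}\le8c\sum_{i\ge j}\omega_{j,i}\,\mu_i .\qquad∎$$

Now put $a=\sum_{j\le N}a_j$. By (6), (7) and (3),
$$\pm\zeta T_n(f-g)\zeta\le\zeta a\zeta\quad\text{for all }n,\qquad \|a\|_1\le8c\sum_i\mu_i\sum_{j\le i}\omega_{j,i}\le C_dC_H\|f\|_1. \tag{10}$$

## 4. Proof of Theorem 1

We may assume $M_r>0$. Take $\lambda=t/(2^{d+1}M_r)$, so that $M_r\|g\|_\infty\le t/2$.

**The good part.** If $r=\infty$, then $\|T_ng\|_\infty\le t/2$, and we put $e_1=1$.

Suppose $r<\infty$. If $x_n=uy_nv$ is self-adjoint and $\|y_n\|_\infty\le1$, then expanding $|u^*\mp y_nv|^2\ge0$ gives $\pm x_n\le\frac12(uu^*+v^*v)$. We may normalize so that $\|u\|_{2r}=\|v\|_{2r}$. Thus (M) and (4) provide $a'\ge0$ with $\pm T_ng\le a'$ for all $n$ and
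$$\|a'\|_r^r\le2M_r^r\|g\|_r^r\le2M_r(t/2)^{r-1}\|f\|_1 .$$
Put $e_1=1_{[0,t/2]}(a')$ and apply Chebyshev's inequality. In both cases,
$$\sup_n\|e_1T_n(g)e_1\|_\infty\le t/2,\qquad t\,\varphi(1-e_1)\le4M_r\|f\|_1 .$$

**Step functions.** Let $e=\zeta\wedge e_1\wedge1_{[0,t/2]}(a)$. By (10),
$$\pm eT_n(f-g)e\le eae\le t/2 .$$
Hence $\|eT_n(f)e\|_\infty\le t$ for all $n$. By (5), (10) and Chebyshev's inequality,
$$t\,\varphi(1-e)\le C_d(M_r+C_H)\|f\|_1 .$$
Splitting into four positive parts gives the theorem for all step functions.

**Density.** If $\|exe\|_\infty\le t$, then
$$\varphi\big(1_{(t,\infty)}(|x|)\big)\le2\varphi(1-e), \tag{11}$$
because $x-exe=(1-e)x+ex(1-e)$ has support of trace at most $2\varphi(1-e)$. So each $T_n$ extends uniquely from step functions to a map on $L_1(\mathcal N)$ that is continuous for convergence in measure. For $r<\infty$, the extension agrees with the given operator on $L_1\cap L_r$, where step functions are dense. For $r=\infty$, it is convolution with the measure $\sigma_n$.

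Given $f\in L_1(\mathcal N)$, write $f=\sum_{i\ge1}h_i$ with step functions satisfying $\|h_i\|_1\le5\cdot4^{-i}\|f\|_1$. Apply the estimate to $h_i$ at height $2^{-i}t$, and let $e$ be the intersection of the resulting projections. Then
$$t\,\varphi(1-e)\le C_d(M_r+C_H)\sum_i2^i\|h_i\|_1\le5C_d(M_r+C_H)\|f\|_1 .$$
The series $\sum_ieT_n(h_i)e$ converges in operator norm to an element of norm at most $t$. It also converges in measure to $eT_n(f)e$. This proves Theorem 1. ∎

## 5. Two complements

Nothing in this section is needed for Theorem 1.

### Sharp truncations

For completeness we deduce [HWWX1, Theorem 1.2], by the reduction used there and in [HLX].

**Corollary 5.** *Suppose that $|K(x)|\le A|x|^{-d}$ and that the single kernel $K$ satisfies (H). Suppose also that the truncations $T_\varepsilon f=(K1_{\{|x|>\varepsilon\}})*f$ satisfy (M). Then the conclusion of Theorem 1 holds for the family $(T_\varepsilon)_{\varepsilon>0}$, with constant $C_d(A+C_H+M_r)$.*

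*Proof.* Let $\chi_k=1_{\{|x|\le2^k\}}$ for $k\in\mathbb Z$. If $|x|>2|v|$ and $\chi_k(x-v)\ne\chi_k(x)$, then
$$2^k>|v|,\qquad |x|>2^{k-1},\qquad \big||x|-2^k\big|\le|v| .$$
Hence
$$\sum_k2^{-kd}\int_{|x|>2|v|}|\chi_k(x-v)-\chi_k(x)|\,dx\le C_d\sum_{2^k>|v|}2^{-k}|v|\le2C_d .$$
It follows that the kernels $K(1-\chi_k)$ of the operators $T_{2^k}$ satisfy (H) with constant $C_H+C_dA$. It also follows that the kernels $L_k=2^{-kd}\chi_k$ satisfy (H) with a dimensional constant, and they satisfy (M) with $r=\infty$.

Theorem 1 applies to both families. Each of these kernels is bounded, so the extensions to $L_1$ are given by the convolution integrals. Finally, let $f\ge0$ and $2^{k-1}<\varepsilon\le2^k$. The real and imaginary parts of $(T_\varepsilon-T_{2^k})f$ lie between $\pm2^dA\,L_k*f$. Intersecting the projections for the two families completes the proof. ∎

### Kernels that are not of convolution type

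**Theorem 6.** *Let $T$ be bounded on $L_2(\mathbb R^d)$. Suppose that $Tu(x)=\int K(x,y)u(y)\,dy$ a.e. off the support of every bounded, compactly supported $u$, where $K$ is locally integrable off the diagonal. Assume that*
$$\int_{|x-y|>2|y-y'|}|K(x,y)-K(x,y')|\,dx\le C_H\qquad\text{for all }y\ne y'. \tag{12}$$
*Then $T\otimes\mathrm{id}_{\mathcal M}$, still denoted by $T$, extends to $L_1(\mathcal N)$, and*
$$t\,\varphi\big(1_{(t,\infty)}(|Tf|)\big)\le C_d\big(\|T\|_{2\to2}+C_H\big)\|f\|_1\qquad(t>0).$$

We keep the notation of Section 2 and replace Section 3 by one lemma. For a locally integrable scalar function $\psi$, put
$$\operatorname{osc}_k\psi(y)=2^{kd}\int_{Q_k(y)}|\psi(y)-\psi(y')|\,dy' .$$
Put also $w_k(y)=\tau\big(p_k(y)(f(y)+\lambda)\big)$. By (3), $\sum_k\int w_k\le2\|f\|_1$.

The blocks will now end when a median of $\psi$ changes. Stopping according to medians is familiar from Lerner's local oscillation formula [L].

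**Lemma 7.** *For $P\in\mathcal Q_j$ and real $\psi\in L_1(P)$,*
$$\Big\|\int_P\psi B_j\Big\|_{L_1(\mathcal M)}\le6\cdot2^d\sum_{k\ge j}\int_P(\operatorname{osc}_k\psi)\,w_k .$$

*Proof.* Since $\int_PB_j=0$, Fubini's theorem gives
$$\int_P\psi B_j=\int_{\mathbb R}\int_P1_{\{\psi>s\}}B_j\,dy\,ds,\qquad \operatorname{osc}_k\psi=\int_{\mathbb R}\operatorname{osc}_k1_{\{\psi>s\}}\,ds .$$
So we may assume that $\psi$ takes only the values $0$ and $1$.

For $k\ge j$, let $\psi_k=1_{\{E_k\psi>1/2\}}$ on $P$. On each cube of $\mathcal Q_k$ inside $P$, the function $\psi$ equals $\psi_k$ on at least half of the cube. Thus $\operatorname{osc}_k\psi(y)\ge\frac12$ on the set
$$\Sigma=\{(y,k):y\in P,\ k\ge j,\ \psi(y)\ne\psi_k(y)\}.$$

Call a cube $Q\in\mathcal Q_l$, with $Q\subset P$ and $l>j$, a *switching cube* if $\psi_l\neq\psi_{l-1}$ on $Q$. For such a cube, let $I_Q=\{i,\dots,l-1\}$ be the longest interval with $i\ge j$ such that $\psi_i=\dots=\psi_{l-1}$ on $Q$. Let
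$$G_Q=\{y\in Q:\psi(y)=\psi_l(y)\},\qquad\text{so that}\quad|Q|\le2|G_Q| .$$

For a.e. $y$, Lebesgue's differentiation theorem gives $\psi_k(y)=\psi(y)$ for all large $k$. Hence, up to null sets, the sets $G_Q\times I_Q$ partition $\Sigma$: a pair $(y,k)\in\Sigma$ belongs to the first switching cube containing $y$ after level $k$. On $G_Q\times I_Q$, the difference $\psi-\psi_k$ is a constant sign. Using $E_kb_k=0$, we get
$$\int_P\psi B_j=\sum_{k\ge j}\int_P(\psi-\psi_k)b_k=\sum_{Q\text{ switching}}\pm\int_{G_Q}\sum_{k\in I_Q}b_k .$$

Fix a switching cube $Q\in\mathcal Q_l$. The projections $p=\sum_{k\in I_Q}p_k$ and $q=q_{l-1}$ are constant on $Q$. Put $h=\int_{G_Q}f$. By (2),
$$qhq\le q\Big(\int_Qf\Big)q\le2^d\lambda|Q|\le2^{d+1}\lambda|G_Q| .$$
Inequality (9), applied in $\mathcal M$, and the arithmetic–geometric mean inequality give
$$2\|phq\|_1\le\tau(ph)+2^{d+1}\lambda|G_Q|\,\tau(p).$$
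Now integrate (8), for the interval $I_Q$, over $G_Q$. Since $p_kf_kp_k\le2^d\lambda p_k$,
$$\Big\|\int_{G_Q}\sum_{k\in I_Q}b_k\Big\|_1\le2\tau(ph)+3\cdot2^d\lambda|G_Q|\,\tau(p)\le3\cdot2^d\sum_{k\in I_Q}\int_{G_Q}w_k .$$
Sum over $Q$ and use $\operatorname{osc}_k\psi\ge\frac12$ on $\Sigma$. ∎

*Proof of Theorem 6.* Since $L_2(\mathcal M)$ is a Hilbert space, the constant sequence $T_n=T$ satisfies (M) with $r=2$ and $M_2=\|T\|_{2\to2}$. As before, we may assume that $T$ is real and that $f$ is a positive step function.

The decomposition and localization in Section 2 did not use translation invariance. So (6) holds with $K(x,y)$ in place of $K_n(x-y)$. Write $T^{(j)}$ for the resulting operator $T_{n,j}$.

For each $P\in\mathcal Q_j$ and a.e. $x$ in its shell, apply Lemma 7 to $\psi=K(x,\cdot)$. Integrate in $x$, then sum over $P$ and $j$. The shells $S_j(y)$ with $j\le k$ partition the complement of $Q_k(y)^*$, so
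$$\sum_j\|T^{(j)}B_j\|_1\le6\cdot2^d\sum_k\int w_k(y)\;2^{kd}\!\int_{Q_k(y)}\int_{x\notin Q_k(y)^*}|K(x,y)-K(x,y')|\,dx\,dy'\,dy .$$
In the inner integral $|x-y|>2\delta_k\ge2|y-y'|$. By (12), the right side is at most $12\cdot2^dC_H\|f\|_1$.

Thus $a=\sum_j|T^{(j)}B_j|$ satisfies $\pm\zeta T(f-g)\zeta\le\zeta a\zeta$ and $\|a\|_1\le C_dC_H\|f\|_1$, as in (10). Section 4 now applies unchanged, and (11) gives the stated inequality. ∎
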